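\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=0.75in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainresult}[theorem]{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nint}[1]{n^{\mc #1}_{\mathrm{int}}}
\newcommand{\ntrain}[1]{n^{\mc #1}_{\mathrm{train}}}
\newcommand{\ntree}[1]{n^{\mc #1}_{\mathrm{tree}}}
\DeclareMathOperator{\cost}{compl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

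\title[Tree Tensor Networks and Curved Interfaces]{Tree Tensor Networks and Curved Interfaces: Exact Rates, Optimal Trees and an Inverse Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cost of approximating, by tensor networks (TNs) acting on binary digits, functions of $D\ge2$ variables that are smooth except across a smooth closed hypersurface. The error is measured in $L^2$, and $N$ denotes the size of the uniform grid that resolves the hypersurface to the required accuracy.

For every such function, the usual interleaved tensor train needs a number of parameters of exact order $N^{(2D-2)/(2D-1)}$, and the square root of this if only non-zero parameters are counted. A folded ordering of the digits, which pairs coarse with fine scales, needs only $O(N^{2/3})$ parameters in every dimension. For almost every hypersurface, no tree improves on the exponent $2/3$, even if it is adapted to the function and to the accuracy.

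We also show that a single curved piece of interface excludes exponential convergence on all trees. For piecewise analytic functions we obtain an inverse theorem: interleaved trains converge exponentially if and only if all interfaces are flat with rational normals.
\end{abstract}

\maketitle

\section{Introduction}

Functions with edges are a standard test for multivariate approximation methods. They model images, shocks, composite materials and solutions of boundary value problems on curved domains. They also separate methods that behave alike on smoothness classes, such as wavelets, curvelets \cite{CD} and deep neural networks \cite{PV}.

Tensor networks (TNs) acting on the binary digits of the variables go back to \cite{Os,Kh}. Ali and Nouy \cite{AN2,AN3} showed that they reach optimal or nearly optimal rates on Besov spaces of every order, much as deep ReLU networks do. They remarked that the choice of tree appears unimportant for classical smoothness, but expected different trees to have substantially different approximation classes. Exponential convergence is known for analytic functions with point singularities \cite{KS,MRS}. Further upper bounds follow from multiscale interpolation \cite{Li} and from Fourier decay \cite{Jo}.

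For singularities along curved hypersurfaces we are not aware of a sharp result. Ritter et al.\ \cite{Ri} observed numerically that the ranks of a function concentrated near a curve grow like a power of the inverse width. They asked for an analysis in general dimension and for criteria that decide which functions have low rank. Numerical comparisons of trees are given in \cite{TSL}. Rigorous separations between trees \cite{BBM} and lower bounds for decision diagrams in every variable order \cite{Br} are known for exact representation.

Here we give exact rates for each individual function with a smooth closed interface, find the best possible tree for almost every interface, and characterize exponential convergence among piecewise analytic functions. In particular, the analogy with ReLU networks already fails for the indicator function of a disc.

Section \ref{sec:recall} fixes the setting and Section \ref{sec:main} states the results. In Section \ref{sec:enc} we encode interfaces as TNs. Section \ref{sec:inv} contains the lower bounds, with the three longest proofs deferred to the appendix. Section \ref{sec:roles} discusses topology and sparsity and lists what remains open.

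\section{Recalling the Tensorized Setting}\label{sec:recall}

Throughout, $D\ge2$ and $I:=[0,1)^D$. We write $\|\cdot\|$ for the $L^2$-norm and $|\cdot|$ for the maximum norm of a vector. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the target function and on parameters that have been fixed. They never depend on the accuracy, on a set of digits or on a network.

\subsection{Tensorization and Ranks}

Write $x_j=\sum_{\nu\ge1}i_{j,\nu}2^{-\nu}$ with $i_{j,\nu}\in\{0,1\}$. The \emph{digit} $(j,\nu)$ has \emph{level} $\nu$, and $\Lambda_\nu$ is the set of digits of level at most $\nu$. Fixing these digits selects a dyadic cube of level $\nu$.

Under Lebesgue measure the digits are independent. A set $A$ of digits therefore turns $f\in L^2(I)$ into a Hilbert--Schmidt kernel, whose two arguments are the digits in $A$ and those in $A^c$. We denote its rank by $r_A(f)=r_{A^c}(f)$. Ranks are subadditive and submultiplicative in $f$, and $r_{A\cup B}\le r_Ar_B$ for disjoint $A,B$. Fixing digits does not increase a rank. Moving one digit from $A$ to $A^c$ changes it by a factor of at most two.

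\subsection{Tree Tensor Networks and Their Complexity}

Fix a polynomial degree $m\in\N_0$.

\begin{definition}[Networks]
A \emph{network} of depth $d$ is built on a finite tree whose inner nodes have degree two or three. The leaves are the digits in $\Lambda_d$ and the remainders $y_j:=2^dx_j \bmod 1$. Each edge $e$ carries an index with $r_e$ values. At a digit leaf this index is the digit. At a remainder leaf it enumerates a basis of $\mathbb P_m$, evaluated at $y_j$. Each inner node carries a tensor, its \emph{core}, and contraction of the cores yields a function $\varphi$ on $I$.

A network is a \emph{train} if every inner node is adjacent to a leaf. A train is \emph{interleaved} if it has one leaf per core, in the order $(1,1),\dots,(D,1),(1,2),\dots,(D,d),y_1,\dots,y_D$.
\end{definition}

Interleaved trains are the approximation tool of \cite{AN3}. We use the three complexity measures of \cite{AN2}: $\cost_{\mc N}$ is the sum of the $r_e$ over inner edges, $\cost_{\mc C}$ is the number of entries of all cores, and $\cost_{\mc S}$ is the number of non-zero entries. For $\mc X\in\{\mc N,\mc C,\mc S\}$, let
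\[
\ntree X(f,\eps)\le\ntrain X(f,\eps)\le\nint X(f,\eps)
\]
be the least value of $\cost_{\mc X}$ over all networks, all trains and all interleaved trains with $\|f-\varphi\|\le\eps$. Depth and size of the entries are unrestricted, and the tree may depend on $f$ and $\eps$. For example, $f$ lies in the approximation class $C^\alpha_\infty(L^2)$ of interleaved trains exactly when $\nint C(f,\eps)\lesssim\eps^{-1/\alpha}$.

Let $y_j$ stand for all digits of $x_j$ of level above $d$. Each edge $e$ then splits the digits into a set $A_e$ and its complement. The rank $r_{A_e}(\varphi)$ is at most $r_e$, and at most the number of non-zero entries of an adjacent core. Likewise, each inner node splits the digits into \emph{branches} $A_1,A_2,A_3$, one of which may be empty. With $r_i:=r_{A_i}(\varphi)$ and $r:=\max_ir_i$ we obtain
\begin{equation}\label{eq:rankcost}
\cost_{\mc C}\ge r_1r_2r_3\ge r^2,\qquad
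\min\{\cost_{\mc N},\cost_{\mc S}\}\ge r\quad\text{if }r>m+2 .
\end{equation}
Conversely, a non-zero function of the digits in $\Lambda_d$ can be realized on any given tree with $r_e=r_{A_e}(\varphi)$ on all inner edges \cite{Gr}.

\subsection{Interfaces}

Let $t_+^k:=t^k\one_{t>0}$ for $k\in\N_0$. Smooth means $C^\infty$.

\begin{definition}[Interface]
A function $f\in L^2(I)$ has an \emph{interface of order $k$} at $x^0\in(0,1)^D$ if, near $x^0$,
\begin{equation}\label{eq:model}
f=f_0+f_1\psi_+^k
\end{equation}
with $f_0,f_1,\psi$ smooth, $\psi(x^0)=0$, $\nabla\psi(x^0)\ne0$ and $f_1(x^0)\neq0$. The interface is \emph{curved} if the second fundamental form of $\Gamma:=\{\psi=0\}$ at $x^0$ is non-zero, and \emph{non-degenerate} if this form is non-singular.
\end{definition}

\begin{definition}[Cartoon]
Let $\mc U$ be the open set of those $\psi\in C^\infty(\bar I)$ whose zero set $\Gamma$ is non-empty, lies in $(0,1)^D$ and contains no critical point. A \emph{cartoon of order $k$} is a function \eqref{eq:model} with $\psi\in\mc U$, $f_0,f_1\in C^\infty(\bar I)$ and $f_1$ nowhere zero on $\Gamma$.
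\end{definition}

Order $0$ is a jump and order $1$ is a kink. Every cartoon has a non-degenerate interface at the point of $\Gamma$ farthest from the origin in Euclidean distance.

We call a subset of $C^\infty(\bar I)$ \emph{negligible} if it is covered by countably many Borel sets, each of which meets all translates of some finite-dimensional subspace in Lebesgue null sets. \emph{Almost every} refers to this notion. It implies prevalence in the sense of \cite{HSY}, and in particular density.

\section{Main Results of This Work}\label{sec:main}

Displacing an interface of order $k$ by $h$ while keeping the two smooth pieces causes an error of order $h^{k+1/2}$. The grid that resolves it to accuracy $\eps$ thus has about
\[
N_\eps:=\eps^{-2D/(2k+1)}
\]
cells. We also put $\kappa:=\frac{D-1}{2D-1}\in[\frac13,\frac12)$. All statements concern $\eps\to0$.

\begin{mainresult}[Exact Order for Interleaved Trains]\label{main:int}
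Every cartoon $f$ of order $k$ satisfies
\[
\nint N(f,\eps)\asymp\nint S(f,\eps)\asymp N_\eps^{\kappa},\qquad
\nint C(f,\eps)\asymp N_\eps^{2\kappa}.
\]
The lower bounds hold for every $f\in L^2(I)$ with a non-degenerate interface of order $k$ at one point.
\end{mainresult}

\begin{mainresult}[Optimal Trees]\label{main:opt}
Every cartoon $f$ of order $k$ satisfies
\[
\ntrain C(f,\eps)\lesssim N_\eps^{2/3},\qquad
\ntrain N(f,\eps)\lesssim N_\eps^{1/3},\qquad
\ntree N(f,\eps)\lesssim N_\eps^{1/4}.
\]
For almost every $\psi\in\mc U$, all cartoons \eqref{eq:model} with this $\psi$ satisfy
\[
\ntree C(f,\eps)\ge N_\eps^{2/3-o(1)},\qquad
\ntrain X(f,\eps)\ge N_\eps^{1/3-o(1)},\qquad
\ntree X(f,\eps)\ge N_\eps^{1/4-o(1)},\qquad \mc X\in\{\mc N,\mc S\}.
\]
\end{mainresult}

\begin{mainresult}[No Exponential Convergence on Any Tree]\label{main:all}
Let $f\in L^2(I)$ have a curved interface of order $k$ at one point. With $h_\eps:=\eps^{2/(2k+1)}$,
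\[
\ntree C(f,\eps)\ge h_\eps^{-2/3+o(1)},\qquad
\ntree X(f,\eps)\ge h_\eps^{-1/4+o(1)},\qquad \mc X\in\{\mc N,\mc S\}.
\]
\end{mainresult}

For the last result, suppose $(0,1)^D$ is the disjoint union of finitely many open sets $\Omega_i$, a smooth embedded hypersurface $\Gamma$ with finitely many components, and a relatively closed set $Z$ of zero $(D-1)$-dimensional Hausdorff measure. Suppose each point of $\Gamma$ has different sets $\Omega_i$ on its two sides. We call $f$ \emph{piecewise analytic} if $f=g_i$ on $\Omega_i$, where the $g_i$ are distinct analytic functions on a connected neighbourhood of $\bar I$. The set $Z$ accounts for edges and corners.

\begin{mainresult}[Inverse Theorem]\label{main:inv}
For a piecewise analytic function $f$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\nint C(f,\eps)\lesssim|\log\eps|^{2D+1}$.
\item $\nint X(f,\eps)\le\eps^{-o(1)}$ for some $\mc X\in\{\mc N,\mc C,\mc S\}$.
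\item Each component of $\Gamma$ lies in a hyperplane $\{p\cdot x=c\}$ with $p\in\Z^D\setminus\{0\}$ and $c\in\R$.
\end{enumerate}
\end{mainresult}

These results can be read as follows.
\begin{itemize}
\item Smoothness of a closed interface does not improve the rate. For a jump across any smooth closed curve in the plane, the best error of an interleaved train is of order $n^{-3/8}$ with $n$ parameters and $n^{-3/4}$ with $n$ non-zero parameters. Wavelets give $n^{-1/2}$, and curvelets give $n^{-1}$ up to logarithms \cite{CD}.
\item After optimization over all trees, a typical interface costs $N^{2/3+o(1)}$ parameters in every dimension. The interleaved ordering attains this exponent only for $D=2$.
\item Deep ReLU networks can be exponentially more efficient than all tree TNs. By the squaring network of \cite{Ya}, they approximate the indicator of a ball with $O(|\log\eps|)$ weights, whereas a tree TN needs at least $\eps^{-1/2+o(1)}$ non-zero parameters.
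\item Besov smoothness cannot be inferred from a TN approximation rate \cite{AN2}, but the geometry of the interfaces of a piecewise analytic function can.
\end{itemize}

A qualitative relative of Main Result \ref{main:inv} is the fact that differentiable functions whose graph is recognized by a finite automaton are affine; see \cite{BG} and the references there.

\section{Encoding Interfaces}\label{sec:enc}

From now on $\ell$ is a large integer, $h:=2^{-\ell}$ and $N:=h^{-D}$. In this section $d:=(k+1)\ell$ and $\ell_0:=\lceil\ell/20\rceil$.

\subsection{Smooth Factors}

\begin{lemma}[Ranks of Smooth Factors]\label{lem:smooth}
For $g\in C^\infty(\bar I)$ there is a function $\tilde g$ of the digits in $\Lambda_d$ such that $\|g-\tilde g\|_\infty\lesssim h^{k+1}$, and $r_A(\tilde g)\lesssim1$ whenever $A$ or $A^c$ contains $\Lambda_{\ell_0}$.
\end{lemma}

\begin{proof}
On each cube of level $\ell_0$, take a Taylor polynomial of $g$ of degree $20(k+1)$ and evaluate it at the truncation of $x$ to $d$ levels. This gives the error bound. If the digits in $A\supset\Lambda_{\ell_0}$ are fixed, the result is a polynomial of bounded degree in the vector contributed by the digits in $\Lambda_d\setminus A$. These polynomials form a space of bounded dimension.
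\end{proof}

\subsection{Indicator Functions}

We replace the interface in small cubes by quantized hyperplanes, as is done for wedgelets \cite{Do}. We round again after every subdivision, so that few distinct hyperplanes occur on each level. The \emph{pattern} of a function on a dyadic cube is its restriction to that cube, translated to the origin. For $\mu\le\ell/2$, let $O_\mu$ be the set of \emph{outer} digits, those of level at most $\mu$ or above $\ell-\mu$.

\begin{lemma}[Rounded Hyperplanes]\label{lem:round}
Let $\psi\in\mc U$ and $\ell/2\le\nu_0\le\ell$. Put $M_\nu:=2^{\ell-\nu_0}2^{-(\nu-\nu_0)/2}$. There is a $\{0,1\}$-valued function $\chi$ of the digits in $\Lambda_\ell$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\chi=\one_{\psi>0}$ wherever $|\psi|>Ch$.
\item The number of patterns of $\chi$ on level $\nu\le\ell$ is $O(2^{(D-1)\nu})$. It is also $O(M_\nu^D)$ if $\nu\ge\nu_0$.
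\item $r_{O_\mu}(\chi)\lesssim M_{\ell-\mu}^D$ for $0\le\mu\le\ell-\nu_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{round} an affine function $c+p\cdot y$ on level $\nu$, round $c$ down to $2^{-\nu}M_\nu^{-1}\Z$ and each entry of $p$ down to $M_\nu^{-1}\Z$. On $[0,2^{-\nu}]^D$ this changes the function by at most
\[
(D+1)2^{-\nu}M_\nu^{-1}=(D+1)\,h\,2^{-(\nu-\nu_0)/2}.
\]
Let $x_Q$ be the lower corner of a cube $Q$. For $Q$ of level $\nu_0$, let $L_Q$ be the rounding of $\psi(x_Q)+\nabla\psi(x_Q)\cdot y$. Call a cube $Q$ of level $\nu$ \emph{active} if $L_Q$ is defined and has a zero in $[0,2^{-\nu}]^D$. If $Q$ is active and $\nu<\ell$, give each child $Q'$ the rounding $L_{Q'}$ of $L_Q(x_{Q'}-x_Q+y)$ on level $\nu+1$. If $L_Q$ is defined and $Q$ is not active, put $\chi:=1$ on $Q$ when $L_Q>0$ and $\chi:=0$ otherwise. On active cubes of level $\ell$ put $\chi:=0$.

The Taylor error is $O(4^{-\nu_0})=O(h)$ and the rounding errors are summable. Hence $|L_Q(x-x_Q)-\psi(x)|\lesssim h$ on $Q$, which gives (i). Only $O(2^{(D-1)\nu})$ cubes of level $\nu$ meet $\{|\psi|\le C2^{-\nu}\}$, and this gives the first bound in (ii).

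Now let $\nu_0\le\nu\le\ell$ and $\mu':=\lfloor\log_2M_\nu\rfloor$, so that $\ell-\nu\le\mu'\le\nu_0$. For an active $Q$ of level $\nu$, let $\hat Q$ be its ancestor of level $\mu'$. We claim that there are $O(M_\nu^D)$ distinct pairs $(\hat Q,L_Q)$. Since $|\psi|\lesssim2^{-\nu}$ on $Q$, there are $O(M_\nu^{D-1})$ choices of $\hat Q$ and $O(M_\nu)$ choices of the constant term of $L_Q$. The gradient of $L_Q$ lies in $M_\nu^{-1}\Z^D$, and its distance from $\nabla\psi(x_{\hat Q})$ is at most
\[
C2^{-\mu'}+\sum_{\nu_0\le\nu'\le\nu}M_{\nu'}^{-1}\lesssim M_\nu^{-1}.
\]
So $\hat Q$ determines the gradient up to $O(1)$ choices, and the claim follows.

The pattern on an active cube depends only on $\nu$ and $L_Q$, and all other patterns on level $\nu$ are constant. This completes (ii). For (iii), let $\nu=\ell-\mu$ and fix the digits outside $O_\mu$. This selects one cube $Q$ of level $\nu$ in each cube $Q_0$ of level $\mu$. The remaining function is
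\[
\sum_{Q_0}\one_{Q_0}\otimes(\text{pattern of $\chi$ on }Q).
\]
Over all values of the fixed digits, at most $2^{D\mu}\le M_\nu^D$ distinct non-zero summands have a constant pattern. Since $\hat Q$ determines $Q_0$, the claim shows that there are $O(M_\nu^D)$ others.
\end{proof}

Part (iii) expresses that coarse and fine digits carry shared information: the coarse position determines the direction of the interface on the fine scales. We exploit this by placing them next to each other.

\begin{definition}[Folded Train]
The \emph{folded train} has one leaf per core. It starts with the remainders and the levels above $\ell$, and continues with the levels $1,\ell,2,\ell-1,3,\ell-2,\dots$.
\end{definition}

A similar pairing of complementary scales underlies butterfly algorithms \cite{CDY}.

\begin{proposition}[Complexity for Encoding Cartoons]\label{prop:upper}
A cartoon of order $k$ is approximated with error $O(h^{k+1/2})$ by
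\begin{enumerate}[label=(\roman*)]
\item an interleaved train with $\cost_{\mc N},\cost_{\mc S}\lesssim N^\kappa$ and $\cost_{\mc C}\lesssim N^{2\kappa}$,
\item a folded train with $\cost_{\mc N}\lesssim N^{1/3}$ and $\cost_{\mc C}\lesssim N^{2/3}$,
\item a network with $\cost_{\mc N}\lesssim N^{1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $g:=f_1\psi^k$ and $\varphi:=\tilde f_0+\tilde g\chi$. The set where $\chi\ne\one_{\psi>0}$ has measure $O(h)$, and $|g|\lesssim h^k$ there. Hence $\|f-\varphi\|\lesssim h^{k+1/2}$ for every admissible $\nu_0$.

(i) Take $\nu_0:=\lceil(1-\kappa)\ell\rceil$, so that $2^{(D-1)\nu_0}\asymp M_{\nu_0}^D\asymp N^\kappa$. Realize $\chi$ as a decision diagram: index each edge by the distinct functions obtained by fixing the preceding digits. For each digit value, the core then has one non-zero entry per row. By Lemma \ref{lem:round}(ii), the edge dimensions are bounded by a sequence that equals $O(N^\kappa)$ at level $\nu_0$ and decays geometrically on both sides. Beyond level $\ell$ they are at most two.

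Realize $\tilde f_0$ and $\tilde g$ with minimal ranks, and form $\varphi$ by Kronecker products and direct sums of cores. Beyond level $\ell_0$ this multiplies dimensions and numbers of non-zero entries by a constant. Up to level $\ell_0$ all dimensions are $O(2^{2D\ell_0})=O(N^{1/10})$, at a total cost of $O(\ell N^{1/5})$. Summation gives (i).

(ii) Take $\mu_0:=\lfloor\ell/3\rfloor$ and $\nu_0:=\ell-\mu_0$, and realize $\varphi$ with minimal ranks. The ranks are $O(1)$ up to the edge with digit set $O_0$. Hence they are $O(2^{2D\ell_0})$ up to the edge with digit set $O_{\ell_0}$. For $\ell_0\le\mu\le\mu_0$, Lemmas \ref{lem:smooth} and \ref{lem:round}(iii) give
\[
r_{O_\mu}(\varphi)\lesssim2^{D\mu_0}2^{-D(\mu_0-\mu)/2},
\]
and the edges in between differ by bounded factors. After $O_{\mu_0}$ only $D(\ell-2\mu_0)$ digits remain, and an edge followed by $j$ digits has rank at most $2^j$. Since $2^{D\mu_0}\asymp2^{D(\ell-2\mu_0)}\asymp N^{1/3}$, summation gives (ii).

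(iii) Take $\mu_0:=\lfloor\ell/4\rfloor$ and $\nu_0:=\ell-\mu_0$, and follow the folded train up to $O_{\mu_0}$. There, branch into two paths, each carrying half of the remaining digits, up to one. The sum of ranks on each of the three paths is $O(N^{1/4})$.
\end{proof}

\section{Direct and Inverse Estimates}\label{sec:inv}

The upper bounds in Main Results \ref{main:int} and \ref{main:opt} follow from Proposition \ref{prop:upper} with $h^{k+1/2}\asymp\eps$. For the lower bounds we first isolate a thin layer around the interface. We then show that the layer correlates with a kernel whose singular values are spread out.

\subsection{Layers and Duality}

Write $x=(x',x_D)$. A \emph{patch} is a half-open box $P=P'\times P''$ with dyadic rational vertices and closure in $(0,1)^D$, near which $\partial_D\psi\neq0$ and $\Gamma$ is a graph $x_D=\gamma(x')$, with $\gamma(\overline{P'})$ in the interior of $P''$. On a patch, $|\psi(x)|\asymp|x_D-\gamma(x')|$. After renumbering coordinates, every point of $\Gamma$ is interior to arbitrarily small patches. For large $\ell$ a patch is a union of cubes of level $\ell$.

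\begin{definition}[Layer]
A \emph{layer} of width $h$ on $P$ is a function $G$ with $0\le G\lesssim1$ that vanishes outside $P$ and has the following property. For every $x'\in P'$ we have $\int G\,dx_D\asymp h$, and at least three quarters of this integral come from the \emph{strip} $\{x\in P:|x_D-\gamma(x')|\le Ch\}$.
\end{definition}

A layer satisfies $\|G\|^2\lesssim h$.

\begin{lemma}[Isolating a Layer]\label{lem:layer}
Let \eqref{eq:model} hold near the closure of a patch $P$, with $f_1$ nowhere zero there. Then there is a layer $G$ of width $h$ such that for each $\varphi\in L^2(I)$ some $X\in L^2(I)$ satisfies
\[
\|G-X\|\lesssim h^{-k}\|f-\varphi\|+h,\qquad
r_A(X)\lesssim\ell^{k+1}r_A(\varphi),\qquad
r_{\Lambda_\nu}(X)\lesssim r_{\Lambda_\nu}(\varphi)
\]
for all $A$ and all $\nu$.
\end{lemma}

\begin{proof}
Let $\Delta\varphi(x):=\varphi(x+he_D\bmod1)-\varphi(x)$. Splitting according to the length of the carry writes the shift as a sum of $\ell+1$ tensor products of operators on single digits. So $\Delta$ multiplies any rank by at most $\ell+2$. For $\Lambda_\nu$ it only matters whether the carry crosses the cut, and the factor is at most three. Multiplication by $\one_P$ costs a constant factor, since $P$ is a fixed finite union of dyadic cubes.

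By Taylor's formula, near $\bar P$ we have $f=F+g(x')(x_D-\gamma(x'))_+^k$ almost everywhere, where $g$ is smooth and nowhere zero and $\partial_D^kF$ is uniformly Lipschitz in $x_D$. Therefore
\[
h^{-k}\Delta^{k+1}f=k!\,g(x')\,B\Big(\frac{x_D-\gamma(x')}h\Big)+O(h)\quad\text{on }P.
\]
Here $B\ge0$ is the cardinal B-spline with support $[-k-1,0]$ and integral one. Let $G$ be the absolute value of the main term on $P$, and let $X:=\pm h^{-k}\one_P\Delta^{k+1}\varphi$, with the sign of $g$.
\end{proof}

The next lemma is a standard duality argument. We write $\|H\|_{S_4}$ for the $\ell^4$-norm of the singular values.

\begin{lemma}[Duality]\label{lem:dual}
Let $G,X,H$ be Hilbert--Schmidt kernels with $\langle G,H\rangle\ne0$ and $\|G-X\|\|H\|\le\frac12|\langle G,H\rangle|$. Then
\[
\operatorname{rank}X\ge\Big(\frac{|\langle G,H\rangle|}{3\|G\|\,\|H\|_{S_4}}\Big)^4 .
\]
\end{lemma}

\begin{proof}
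The hypothesis gives $\|X\|\le\frac32\|G\|$ and $|\langle X,H\rangle|\ge\frac12|\langle G,H\rangle|$. H\"older's inequality for singular values gives $|\langle X,H\rangle|\le(\operatorname{rank}X)^{1/4}\|X\|\|H\|_{S_4}$.
\end{proof}

Suppose that $H$ is constant on cubes of level $\ell$, and identify it with a function on the grid $\mc G:=h\Z^D\cap I$. An \emph{$A$-rectangle} is a triple $(x,a,b)$ with $x,x+a,x+b\in\mc G$, such that $x+a$ differs from $x$ only in digits of $A$, and $x+b$ only in digits of $A^c$. For the kernel defined by $A$,
\[
h^{-2D}\|H\|_{S_4}^4=T_A(H):=\sum_{A\text{-rectangles}}H(x)\overline{H(x+a)}\,\overline{H(x+b)}H(x+a+b).
\]
If $|H|\le1$, and $\re H\ge\frac12$ on the strip of a layer $G$, then $\re\langle G,H\rangle\ge(\frac38-\frac14)\int G\gtrsim h$. For such $H$ and a small constant $c>0$, Lemma \ref{lem:dual} becomes
\begin{equation}\label{eq:rect}
\|G-X\|\|H\|\le ch\quad\Longrightarrow\quad r_A(X)\gtrsim h^{-2(D-1)}/T_A(H).
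\end{equation}

\subsection{Interleaved Trains}

\begin{proposition}[Rank at the Critical Level]\label{prop:crit}
Let $P$ be a sufficiently small patch around a non-degenerate point, let $G$ be a layer of width $h$ on $P$, and let $\nu:=\lceil(1-\kappa)\ell\rceil$. There is $c>0$ such that $\|G-X\|\le c\sqrt h$ implies $r_{\Lambda_\nu}(X)\gtrsim N^\kappa$.
\end{proposition}

\begin{proof}
This is proved in Appendix \ref{app:crit}.
\end{proof}

\begin{proof}[Proof of Main Result \ref{main:int}]
Take the largest $\ell$ with $\eps\le c'h^{k+1/2}$, where $c'>0$ is a small constant. Then $N\asymp N_\eps$. By Lemma \ref{lem:layer} and Proposition \ref{prop:crit}, $\|f-\varphi\|\le\eps$ implies $r_{\Lambda_\nu}(\varphi)\gtrsim N^\kappa$. If the train had depth less than $\nu$, this rank would be at most $(m+1)^D$. So $\Lambda_\nu$ is the digit set of an edge, and \eqref{eq:rankcost} gives all three lower bounds.
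\end{proof}

The same argument applies to smoothed interfaces, such as a Green's function with dispersion $\psi$ at inverse temperature $\beta$.

\begin{corollary}[Thin Layers]
Let $\psi\in\mc U$ and $F_\beta:=(\ii/\beta-\psi)^{-1}$. Fix a sufficiently small $\eps_0>0$. As $\beta\to\infty$, the least maximal rank of a complex interleaved train within distance $\eps_0\|F_\beta\|$ of $F_\beta$ has exact order $\beta^{D\kappa}$.
\end{corollary}

\begin{proof}
We have $F_\beta/\beta=\Psi(\beta\psi)$ with $\Psi(t):=(\ii-t)^{-1}$, and $\|F_\beta/\beta\|^2\asymp1/\beta$. The function $-\one_P\operatorname{Im}F_\beta/\beta=\one_P/(1+\beta^2\psi^2)$ is a layer of width $h\asymp1/\beta$. Taking imaginary parts at most doubles ranks, so Proposition \ref{prop:crit} gives the lower bound.

For the upper bound, approximate $\Psi$ in $L^2(\R)$ by a compactly supported step function $s$. The coarea formula near $\Gamma$ gives $\|(\Psi-s)(\beta\psi)\|^2\lesssim\beta^{-1}\|\Psi-s\|_{L^2(\R)}^2+\beta^{-2}$ for large $\beta$. Now apply Lemma \ref{lem:round}, with $\nu_0=\lceil(1-\kappa)\ell\rceil$ and $h$ a small multiple of $1/\beta$, to $\psi-t/\beta$ for each jump point $t$ of $s$. Its constants are uniform for large $\beta$.
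\end{proof}

In the plane the order is $\beta^{2/3}$. The experiments in \cite{Ri}, which use a maximum-norm tolerance, suggested an exponent near $1/2$. The corollary settles the corresponding question for mean-square error.

\subsection{Arbitrary Trees}

For $0\le t\le\ell$, let $A[t]$ be the number of digits of $A$ on the levels $\ell-t+1,\dots,\ell$, and put $t^*:=\min\{t,\ell-t\}$. Define
\[
\rho(A):=\min_{0\le t\le\ell}\Big\{(D-1)(\ell-t)+A[t]-\big(1-\tfrac1D\big)A[t^*]\Big\},\qquad
\bar\rho(A):=\min\{\rho(A),\rho(A^c)\}.
\]
The next two propositions bound all ranks of an approximation at once.

\begin{proposition}[All Ranks for Almost Every Interface]\label{prop:generic}
For almost every $\psi\in\mc U$ the following holds. Let $f$ be a cartoon of order $k$ with this $\psi$, let $\delta\in(0,\frac12)$ be rational, and let $\ell$ be large. Then $\|f-\varphi\|\le h^{k+1/2+\delta}$ implies
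\[
r_A(\varphi)\ge h^{(D+6)\delta}\,2^{\bar\rho(A)}\quad\text{for all }A .
\]
\end{proposition}

\begin{proposition}[All Ranks for Every Curve]\label{prop:curve}
Let $D=2$, and let $G$ be a layer of width $h$ on a patch on whose closure $\partial_1\psi$, $\partial_2\psi$ and $\gamma''$ do not vanish. There is $c>0$ such that $\|G-X\|\le c\sqrt h$ implies
\[
r_A(X)\gtrsim\ell^{-1}2^{\bar\rho(A)/2}\quad\text{for all }A .
\]
\end{proposition}

Both are proved in Appendix \ref{app:all}. It remains to find an expensive node in an arbitrary tree. We orient the edges, as in the theory of tangles \cite{RS}.

\begin{lemma}[Central Node]\label{lem:node}
Let $\ell\ge3$ and $0<K,\theta\le1$. Suppose that $r_A(\varphi)\ge K2^{\theta\bar\rho(A)}$ for all $A$, and that $W:=K^4N^\theta>(m+2)^4$. Then every network realizing $\varphi$ satisfies
\[
\cost_{\mc C}\ge W^{2/3},\qquad\min\{\cost_{\mc N},\cost_{\mc S}\}\ge W^{1/4}.
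\]
For a train, $\min\{\cost_{\mc N},\cost_{\mc S}\}\ge(W/(m+2))^{1/3}$.
\end{lemma}

\begin{proof}
If the depth is less than $\ell$, replace each leaf $y_j$ by a path that carries the missing digits of $x_j$ and a new remainder. All new edges have rank at most $m+1$, since $\varphi$ is a polynomial of degree at most $m$ in $y_j$.

Orient each edge away from a side on which $\rho$ is smaller, breaking ties arbitrarily. The digit set $A$ of a leaf has $\rho(A)\le A[\ell]\le1$, while
\[
\rho(A^c)\ge\min_t\{\ell-t+A^c[t]/D\}\ge\ell-1/D>1.
\]
So no leaf is a sink. A finite oriented tree has a sink, which is thus an inner node. Its branches satisfy $r_i:=r_{A_i}(\varphi)\ge K2^{\theta\rho(A_i)}$. This also holds for an empty branch, because $\rho(\emptyset)=0$.

Let $t_i$ attain the minimum in $\rho(A_i)$, and number the branches so that $t:=t_3$ is smallest. Since $A_i[t_i^*]\le D(\ell-t_i)$, we have $\rho(A_i)\ge A_i[t_i]\ge A_i[t]$ for $i=1,2$. Moreover, $A_1[t]+A_2[t]+A_3[t]=Dt$. Hence
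\begin{align*}
\rho(A_1)+\rho(A_2)+2\rho(A_3)
&\ge Dt+2(D-1)(\ell-t)+A_3[t]-\big(2-\tfrac2D\big)A_3[t^*]\\
&\ge Dt+2(D-1)(\ell-t)-\big(1-\tfrac2D\big)A_3[t^*]\\
&\ge Dt+2(D-1)(\ell-t)-(D-2)(\ell-t)=D\ell .
\end{align*}
Therefore $r_1r_2r_3^2\ge W$. In particular $r:=\max_ir_i\ge W^{1/4}>m+2$, so the sink is a node of the original tree. By \eqref{eq:rankcost}, $\cost_{\mc C}^{3/2}\ge r_1r_2r_3\,r\ge W$, and the other two measures are at least $r$. In a train one of the $r_i$ is at most $m+2$, so $(m+2)r^3\ge W$.
\end{proof}

\begin{remark}
The bound on $\cost_{\mc C}$ also holds for trees of arbitrary degree. Replace each node of higher degree by a binary subtree. At every new node, $r_1r_2r_3$ is at most the number of entries of the original core.
\end{remark}

\begin{proof}[Proof of Main Result \ref{main:opt}]
Fix a small rational $\delta>0$ and take the largest $\ell$ with $\eps\le h^{k+1/2+\delta}$. By Proposition \ref{prop:generic}, Lemma \ref{lem:node} applies with $\theta=1$ and $W=h^{4(D+6)\delta}N\ge N_\eps^{1-O(\delta)}$. Since $\delta$ is arbitrary, the lower bounds follow.
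\end{proof}

\begin{proof}[Proof of Main Result \ref{main:all}]
We reduce to a planar slice. Write $\Gamma$ locally as $x_D=\gamma(x')$ with $\nabla^2\gamma\ne0$. If some $\partial_i^2\gamma$ is not identically zero, then $\partial_i\gamma$ and $\partial_i^2\gamma$ are both non-zero at some point, and we slice in the variables $(x_i,x_D)$. Otherwise $\gamma$ is affine in each variable and some $\partial_i\partial_j\gamma$ is non-zero. Its generic level curves in the variables $(x_i,x_j)$ are then hyperbolas with asymptotes parallel to the axes, and we slice in these variables.

In both cases we find a slice in which the interface is a regular curve with non-zero curvature whose tangent is parallel to neither axis. These conditions are open. So there are a planar patch and a small cube $V$ of values of the other coordinates such that Lemma \ref{lem:layer} and Proposition \ref{prop:curve} apply to all slices over $V$, with uniform constants.

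If $\|f-\varphi\|\le\eps$, then by Fubini's theorem the error is $O(\eps)$ on one of these slices. Fixing the other coordinates, and absorbing the resulting vectors into neighbouring cores, gives a network in two variables and increases none of the three complexities. Take the largest $\ell$ with $\eps\le c'h^{k+1/2}$, for a small constant $c'$. Lemma \ref{lem:node} applies with $D=2$, $\theta=\frac12$ and $K\asymp\ell^{-k-2}$. Thus $W\asymp\ell^{-4k-8}h^{-1}$, and $h\asymp h_\eps$.
\end{proof}

\subsection{Piecewise Analytic Functions}

\begin{proof}[Proof of Main Result \ref{main:inv}]
Clearly (a) implies (b).

\emph{(c) implies (a).} The hyperplanes cut the cube into finitely many open convex polytopes. Each stays connected when $Z$ is removed. Indeed, every orthogonal projection of $Z$ onto a hyperplane is a null set, so small balls around any two points outside $Z$ are joined by a segment that avoids $Z$. Thus $f$ equals a single $g_i$ almost everywhere on each polytope. It is therefore a finite sum of products of a function $g_i$ and indicators $\one_{p\cdot x>c}$ with $p\in\Z^D$.

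Replace each $g_i$ by a polynomial of degree $O(\ell)$ with uniform error $2^{-\ell}$, and truncate $x$ to $\ell$ levels. The total error is $O(2^{-\ell/2})$. The polynomials have ranks $O(\ell^D)$. The pattern of an indicator on a cube $Q$ of level $\nu$ depends only on $p\cdot x_Q\in2^{-\nu}\Z$, and it is constant unless $|p\cdot x_Q-c|\lesssim2^{-\nu}$. So the indicators have bounded interleaved ranks, and $\cost_{\mc C}\lesssim\ell^{2D+1}$.

\emph{(b) implies (c).} Every non-empty open piece of $\Gamma$ contains a point at which $f$ has an interface of finite order. To see this, shrink the piece so that it separates $\Omega_i$ from $\Omega_j$ and has a defining function $\psi$, positive in $\Omega_i$. Let $k$ be the least order of vanishing of the non-zero analytic function $g_i-g_j$ on the piece. Taylor's formula gives $g_i-g_j=f_1\psi^k$ with $f_1$ smooth, and $f_1\ne0$ where the order equals $k$.

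A component of $\Gamma$ that lies in no hyperplane has an open piece with non-zero second fundamental form. Main Result \ref{main:all} then contradicts (b).

Now suppose a component lies in a hyperplane whose normal is not a multiple of an integer vector. Two coordinates of the normal have an irrational ratio. Slicing as in the previous proof, we may assume that $D=2$ and $\gamma(x_1)=\vartheta x_1+c$ with $\vartheta$ irrational. Let $q$ be a large denominator of a continued fraction convergent of $\vartheta$, so that $\dist(j\vartheta,\Z)\ge1/(2q)$ for $0<|j|<q$. Choose $\sigma=2^{-\nu}\in[1/q,2/q)$ and $h:=\sigma^2$.

Let $H$ be the indicator of the grid points in a patch with $|x_2-\gamma(x_1)|\le C'h$, where $C'$ is so large that $H=1$ on the strip. We count the $\Lambda_\nu$-rectangles in its support. There are $O(1/h)$ choices of $x$ and $O(\sigma/h)$ choices of $b$. The numbers $a_2-\vartheta a_1$, for $a\in\sigma\Z^2$ with $x+a\in I$, are at least $\sigma/(2q)\ge h/4$ apart. This leaves $O(1)$ choices of $a$, so $T_{\Lambda_\nu}(H)\lesssim\sigma h^{-2}$.

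By \eqref{eq:rect} and Lemma \ref{lem:layer}, an error below $c'h^{k+1/2}$ forces $r_{\Lambda_\nu}(\varphi)\gtrsim h^{-1/2}$. As in the proof of Main Result \ref{main:int}, all three complexities are then $\gtrsim h^{-1/2}$. Letting $q\to\infty$ contradicts (b).
\end{proof}

\section{The Roles of Topology and Sparse Connectivity}\label{sec:roles}

The table lists the exponents of $N$ for almost every interface. The first row holds for every cartoon and without logarithmic factors.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
&\cost_{\mc N}&\cost_{\mc C}&\cost_{\mc S}\\\hline
\text{interleaved train}&\kappa&2\kappa&\kappa\\
\text{best train}&1/3&2/3&\text{in }[1/3,\kappa]\\
\text{best tree}&1/4&2/3&\text{in }[1/4,\kappa]
\end{array}
\]
For $D\ge3$ the three entries of the first column are distinct. The dependence on the tree that was expected in \cite{AN2} is thus already visible on indicator functions of smooth domains. Branching lowers the ranks, but it does not lower the exponent of the parameter count.

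An adaptively refined dyadic mesh has about $N^{1-1/D}$ cells. The dense interleaved train is asymptotically larger than this mesh in every dimension. The folded train matches it for $D=3$ and is smaller for $D\ge4$. Sparse cores have a stronger effect than any change of tree: since $\kappa<1/2$, the sparse interleaved train beats the mesh and, for almost every interface, all dense tree networks.

The exceptional set in Main Result \ref{main:opt} cannot be dropped in general. For a ball with centre $z$, put the digits of each coordinate on a separate path, and add the numbers $(x_j-z_j)^2$, rounded to multiples of $h$, along a common spine. All edges have dimension $O(1/h)$ and $\cost_{\mc C}\lesssim h^{-3}=N^{3/D}$. This is below $N^{2/3}$ for $D\ge5$.

We have not determined the best sparse exponent over all trees, or over all trains when $D\ge3$. For an individual interface such as the circle, a gap remains between Main Result \ref{main:all} and the upper bounds. Finally, our lower bounds use the Hilbert space structure, and we make no claim of sharpness in $L^p$ for $p\ne2$.

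\appendix

\section{Proofs for Section \ref{sec:inv}}

\subsection{The Critical Level}\label{app:crit}

We count pairs of cubes in which the interface has nearly the same slope and offset. This is an elementary analogue of the spacing problems of \cite{BI}.

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Put $\sigma:=2^{-\nu}$ and $R:=\sigma^{-(D-1)}$. Then
\[
\sigma^2\le h,\qquad R\asymp(\sigma/h)^D\asymp N^\kappa .
\]
Let $U:=\sigma\Z^{D-1}\cap P'$, so that $\#U\asymp R$. For $u\in U$, let $J_u$ be the set of integers $n$ for which the cube $(u,\sigma n)+\sigma I$ meets the strip. It has $O(1)$ elements. Define a kernel in $\ell^2(U)\otimes L^2(I)$ by
\[
(\Pi X)(u,y):=\sum_{n\in J_u}X\big((u,\sigma n)+\sigma y\big).
\]
Then $\operatorname{rank}\Pi X\le r_{\Lambda_\nu}(X)$ and $\|\Pi X\|\lesssim\sigma^{-D/2}\|X\|$.

\emph{The test kernel.} Let $M:=\lambda\sigma/h$, with a small constant $\lambda\in(0,1)$. Put $c_u:=\gamma(u)/\sigma$, $p_u:=\nabla\gamma(u)$ and $e(s):=e^{2\pi\ii s}$. Fix a non-zero $\eta\ge0$ in $C_c^\infty((0,1)^{D-1})$, and let
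\[
H(u,y):=\eta(y')\sum_{j\in\Z\cap[M,2M]}e\big(j(y_D-c_u-p_u\cdot y')\big).
\]
If $(u,\sigma n)+\sigma y$ lies in the strip, then $n+y_D-c_u-p_u\cdot y'=O(h/\sigma+\sigma)=O(h/\sigma)$. Fix $\lambda$ so small that every exponential has real part at least $\frac12$ there. Integrating first in the last variable and using the definition of a layer, we get
\[
\re\langle\Pi G,H\rangle\gtrsim RMh/\sigma\asymp R,\qquad
\|\Pi G\|^2\lesssim\sigma^{-D}h\asymp R/M,\qquad\|H\|^2\asymp RM .
\]
For small $c$, Lemma \ref{lem:dual} applies to $\Pi G$, $\Pi X$ and $H$, and gives $r_{\Lambda_\nu}(X)\gtrsim R^2M^2/\|H\|_{S_4}^4$. With $H_u:=H(u,\cdot)$, it remains to show that
\begin{equation}\label{eq:gram}
\|H\|_{S_4}^4=\sum_{u,\,u+a\in U}|\langle H_u,H_{u+a}\rangle|^2\lesssim RM^2 .
\end{equation}

\emph{Inner products.} Let $S$ be the invertible Hessian of $\gamma$ at the given point. Take $P$ so small that $|(\nabla^2\gamma(z)-S)a|\le\frac12|Sa|$ for all $z\in P'$ and all $a$. Given $a\ne0$, choose $i$ with $|(Sa)_i|=|Sa|$. Then
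\begin{equation}\label{eq:mono}
\partial_i\gamma(z+a)-\partial_i\gamma(z)\ \text{ has constant sign and modulus $\asymp|a|$ on }P'\cap(P'-a).
\end{equation}
In particular $|p_{u+a}-p_u|\asymp|a|$. Integration in $y_D$ gives
\[
\langle H_u,H_{u+a}\rangle=\sum_je\big(j(c_{u+a}-c_u)\big)\zeta(j),\qquad
\zeta(s):=\int\eta(y')^2e\big(s(p_{u+a}-p_u)\cdot y'\big)\,dy' .
\]
Since $\eta$ is smooth, $|\zeta|+M|\zeta'|\lesssim(1+M|a|)^{-D}$ on $[M,2M]$. Summation by parts yields
\[
|\langle H_u,H_{u+a}\rangle|\lesssim M\,(1+M|a|)^{-D}\big(1+M\dist(c_{u+a}-c_u,\Z)\big)^{-1}.
\]

\emph{Spacing.} Fix $a\in\sigma\Z^{D-1}\setminus\{0\}$, and split the admissible $u$ into $O(\sigma R)$ lines in direction $i$. By \eqref{eq:mono}, $c_{u+a}-c_u$ is monotone along each line, with steps $\asymp|a|$. It visits $O(|a|/\sigma)$ unit intervals, since $|a|\ge\sigma$. Each interval contributes $O(1+1/(M|a|))$ to the following sum, so
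\[
\sum_u\big(1+M\dist(c_{u+a}-c_u,\Z)\big)^{-2}\lesssim\frac RM(1+M|a|).
\]
As $M\sigma\le1$, the terms with $a\ne0$ in \eqref{eq:gram} add up to at most a constant times
\[
RM\sum_{a\in\sigma\Z^{D-1}}(1+M|a|)^{1-2D}\lesssim RM(M\sigma)^{-(D-1)}=RM^2\frac R{M^D}\lesssim RM^2 .
\]
The terms with $a=0$ also add up to $O(RM^2)$.
\end{proof}

\subsection{Arbitrary Sets of Digits}\label{app:all}

\begin{lemma}[Counting Near the Interface]\label{lem:count}
Suppose no first partial derivative of $\psi$ vanishes on the closure of a box $P$. Let $x\in\mc G$, $K\ge1$ and $0\le s\le\ell$. The number of points $x+a\in\mc G\cap P$ that differ from $x$ only in digits of $A$ and satisfy $|a|\le K2^sh$ and $|\psi(x+a)|\le Kh$ is
\[
O\big(K^{D+1}2^{(1-1/D)A[s]}\big).
\]
The constant depends only on $D$ and on a lower bound for the $|\partial_j\psi|$.
\end{lemma}

\begin{proof}
The points lie in $O(K^D)$ dyadic cubes of side $2^sh$. In each cube, only the $A[s]$ digits of $A$ on the last $s$ levels are free. Some coordinate $j$ owns at least $A[s]/D$ of them. Once the others are fixed, the point lies on a line in direction $j$. That line contains $O(K)$ grid points of $P$ with $|\psi|\le Kh$.
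\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Let $H$ be the indicator of the grid points in $P$ with $|x_2-\gamma(x_1)|\le C'h$, where $C'$ is so large that $H=1$ on the strip. Then $\|H\|^2\lesssim h$. For a rectangle with all four corners in the support,
\[
|a_1b_1|\lesssim|\gamma(x_1+a_1+b_1)-\gamma(x_1+a_1)-\gamma(x_1+b_1)+\gamma(x_1)|\lesssim h .
\]
Also $|a|\lesssim|a_1|+h$ and $|b|\lesssim|b_1|+h$. Hence $|a||b|\lesssim h$.

Suppose $|a|\le|b|$, and let $t\ge0$ be minimal with $|b|\le2^th$. Then $|a|\lesssim2^{t^*}h$. There are $O(1/h)$ choices of $x$. By Lemma \ref{lem:count}, applied to $a$ and to $b$, the number of such rectangles is at most a constant times
\[
h^{-1}2^{A^c[t]/2+A[t^*]/2}=h^{-2}\,2^{-(\ell-t+A[t]/2-A[t^*]/2)}\le h^{-2}2^{-\rho(A)/2}.
\]
The last step uses $A[t^*]\le2(\ell-t)$. The case $|b|\le|a|$ is symmetric, with $A^c$ in place of $A$. Summing over $t$ gives $T_A(H)\lesssim\ell h^{-2}2^{-\bar\rho(A)/2}$, and \eqref{eq:rect} completes the proof.
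\end{proof}

For $D\ge3$, large rectangles can have all their corners near $\Gamma$. We remove their contribution with an oscillating test kernel. Several independent patches then allow a union bound over all sets $A$.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
\emph{Step 1: the exceptional set.} Fix a smooth $\omega:\R\to[0,1]$ that is supported in $[-1,1]$ and equals one on $[-\frac12,\frac12]$. Consider data consisting of rationals $\delta\in(0,\frac12)$ and $\lambda>0$, and of $L\ge(D+1)/\delta$ boxes $P_1,\dots,P_L$ with dyadic vertices and disjoint closures. There are countably many such data.

Let $\mc O\subset C^\infty(\bar I)$ be the open set of those $\psi$ whose first partial derivatives vanish nowhere on $\bigcup_i\bar P_i$. With $\bar h:=h^{1-\delta}$, put
\[
H_i(x):=\one_{P_i}(x)\,e^{\ii\lambda\psi(x)/h}\,\omega\big(\psi(x)/\bar h\big)\quad(x\in\mc G),\qquad
Y_A:=h^{-2(D-1)}2^{-\bar\rho(A)} .
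\]
We have $Y_A\ge1$, because $\rho\le(D-1)\ell$. Let $\mc E$ be the Borel set of those $\psi\in\mc O$ for which, for infinitely many $\ell$, some $A$ satisfies
\begin{equation}\label{eq:bad}
T_A(H_i)>h^{-(D+5)\delta}Y_A\quad\text{for all }i=1,\dots,L .
\end{equation}
Choose smooth functions $\xi_i$ with disjoint supports and $\xi_i=1$ on $\bar P_i$. Let $\mc V$ be the finite-dimensional space of all $\sum_i\xi_iq_i$, where the $q_i$ are polynomials of degree at most two. We will show that $\mc E$ meets every translate of $\mc V$ in a null set.

By a countable covering, it suffices to show this near a given $\psi_0\in\mc O$. Let $\psi=\psi_0+\sum_i\xi_iq_i$ with independent random $q_i$, whose density is smooth, compactly supported and positive near zero. Take the support so small that the $|\partial_j\psi|$ are uniformly bounded below on the boxes. We claim that
\begin{equation}\label{eq:mean}
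\mathbb E\,T_A(H_i)\lesssim\ell\,h^{-(D+3)\delta}Y_A .
\end{equation}
In Steps 2 and 3 we fix $i$ and consider only rectangles with all corners in $P_i$.

\emph{Step 2: rectangles with $|a||b|>\bar h$.} Let $\hat a,\hat b$ be the Euclidean unit vectors in the directions of $a,b$. Put $S:=\hat a\hat b^\top+\hat b\hat a^\top$ and $\tau:=\frac12a^\top Sb\ge\frac12\bar h$. With $z:=x+(a+b)/2$, the quadratic polynomial
\[
q^*(y):=(y-z)^\top S(y-z)-\tfrac14\big(a^\top Sa+b^\top Sb\big)
\]
has bounded coefficients. It equals $\tau$ at $x$ and $x+a+b$, and $-\tau$ at $x+a$ and $x+b$.

The expected contribution of the rectangle is an integral over $q_i$. Its phase is
\[
\frac\lambda h\big(\psi(x)-\psi(x+a)-\psi(x+b)+\psi(x+a+b)\big),
\]
and its amplitude is the product of the density and four factors $\omega$. In the direction $q^*$, the phase has constant derivative $4\lambda\tau/h$, and the $j$-th derivative of the amplitude is $O((\tau/\bar h)^j)$. After $j$ integrations by parts, the integral is $O((h/\bar h)^j)=O(h^{j\delta})$. There are at most $h^{-2D}$ rectangles. With $j\ge2D/\delta$, their total contribution is $O(1)$.

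\emph{Step 3: rectangles with $|a||b|\le\bar h$.} Here we take absolute values. By symmetry assume $|a|\le|b|$, and let $t\ge0$ be minimal with $|b|\le2^th$. Then $|a|\le2h^{-\delta}2^{t^*}h$.

There are at most $h^{-D}$ choices of $x$ and $O(2^{A^c[t]})$ choices of $b$. For each pair,
\[
\mathbb P\big(|\psi(x)|\le\bar h,\ |\psi(x+b)|\le\bar h\big)\lesssim\bar h\min\{1,\bar h/|b|\}\lesssim h^{1-2\delta}2^{-t}.
\]
Indeed, the first condition restricts the constant coefficient of $q_i$. The bound $|\psi(x+b)-\psi(x)|\le2\bar h$ does not involve that coefficient, and it restricts the linear coefficient of a coordinate $j$ with $|b_j|=|b|$.

For every realization of $\psi$, Lemma \ref{lem:count} leaves $O(h^{-(D+1)\delta}2^{(1-1/D)A[t^*]})$ choices of $a$ with $H_i(x+a)\neq0$. As $A^c[t]=Dt-A[t]$, the expected contribution for this $t$ is at most a constant times
\[
h^{-(D+3)\delta}h^{-(D-1)}\,2^{(D-1)t-A[t]+(1-1/D)A[t^*]}\le h^{-(D+3)\delta}h^{-2(D-1)}2^{-\rho(A)} .
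\]
Summing over $t$ and adding the symmetric case proves \eqref{eq:mean}.

\emph{Step 4: all sets $A$.} The variables $T_A(H_1),\dots,T_A(H_L)$ are non-negative and independent. For large $\ell$, Markov's inequality and \eqref{eq:mean} bound the probability of \eqref{eq:bad} by $h^{L\delta}\le h^{D+1}$. Both sides of \eqref{eq:bad} depend only on $A\cap\Lambda_\ell$, for which there are $h^{-D}$ possibilities. So the probability that some $A$ satisfies \eqref{eq:bad} is at most $2^{-\ell}$. By the Borel--Cantelli lemma, $\psi\notin\mc E$ almost surely. Hence the union of the sets $\mc E$ over all data is negligible.

\emph{Step 5: conclusion.} Let $\psi\in\mc U$ lie outside this union, and let $f$ and $\delta$ be given. At a point where $x_1+\dots+x_D$ is maximal on $\Gamma$, the gradient of $\psi$ is parallel to $(1,\dots,1)$. Near that point choose $L\ge(D+1)/\delta$ patches with disjoint closures, on which $f_1$ and all $\partial_j\psi$ are non-zero. Lemma \ref{lem:layer} gives layers $G_i$ and functions $X_i$ with $\|G_i-X_i\|\lesssim h^{1/2+\delta}$.

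Choose a rational $\lambda>0$ so small that $\lambda|\psi|\le h$ on all cubes of level $\ell$ that meet one of the strips. This choice does not depend on $\ell$. For large $\ell$ we then have $\re H_i\ge\cos1>\frac12$ on the strip of $G_i$. Moreover $\|H_i\|^2\lesssim\bar h$, so $\|G_i-X_i\|\|H_i\|\lesssim h^{1+\delta/2}$ and \eqref{eq:rect} applies. For large $\ell$ and each $A$, some $i$ violates \eqref{eq:bad}. For this $i$,
\[
r_A(\varphi)\gtrsim\ell^{-k-1}r_A(X_i)\gtrsim\ell^{-k-1}h^{(D+5)\delta}2^{\bar\rho(A)} .
\]
For large $\ell$, a further factor $h^\delta$ absorbs the constants and the power of $\ell$.
\end{proof}

\end{document}
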